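\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ad}{{\mathbf A}}
\newcommand{\Qlb}{{\overline{\mathbb Q}_{\ell}}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\spin}{\mathrm{spin}}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

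\title[Generic supercuspidal representations of $G_2$]{A short proof of the Langlands parameterization of generic supercuspidal representations of $p$-adic $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\QQ_p$. Harris, Khare and Thorne proved that the exceptional theta correspondence, followed by transfer from $Sp(6)$ to $GL(7)$, induces a bijection between generic supercuspidal representations of $G_2(K)$ and irreducible parameters $W_K \to G_2(\CC)$. We give a shorter proof, valid for every $p$. The existence, surjectivity and injectivity of the map are all deduced from one statement about the spin $L$-factor of $PGSp(6)$. We prove that statement using triality and an elementary lemma on algebraic groups. We need neither automorphy lifting nor descent to $G_2$, nor the results of Arthur, Xu and Kret--Shin that enter the later proof of Gan and Savin.
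\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article gives a short proof of the local Langlands correspondence for generic supercuspidal representations of $G_2$. Let $p$ be any prime and $K$ a finite extension of $\QQ_p$. Write $\CA^0_g(G_2,K)$ for the set of classes of irreducible generic supercuspidal representations of $G_2(K)$. Write $\CG^0(G_2,K)$ for the set of conjugacy classes of continuous homomorphisms $W_K \to G_2(\CC)$ whose image lies in no proper parabolic subgroup, and $r_7$ for the $7$-dimensional representation of $G_2$.

The exceptional theta correspondence attaches to each $\pi \in \CA^0_g(G_2,K)$ a generic representation $\theta(\pi)$ of $PGSp(6,K)$. Any irreducible generic representation $\sigma$ of this group can be restricted to $Sp(6,K)$ and transferred to $GL(7,K)$, and so has a $7$-dimensional parameter $\phi_\sigma$. The following is the main theorem of Harris, Khare and Thorne \cite{HKT}.

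\begin{thmA}
For each $\pi \in \CA^0_g(G_2,K)$ there is a unique $\CL_g(\pi) \in \CG^0(G_2,K)$ such that $r_7 \circ \CL_g(\pi) \cong \phi_{\theta(\pi)}$. The map
\[ \CL_g : \CA^0_g(G_2,K) \longrightarrow \CG^0(G_2,K) \]
is a bijection.
\end{thmA}

Savin and Weissman \cite{SWe} showed that a generic supercuspidal $\sigma$ lies in the image of $\theta$ exactly when Shahidi's factor $L(s,\sigma,\spin)$ has a pole at $s=0$. The problem they left open is to detect this pole on the Galois side. The parameter $\phi_\sigma$ alone cannot do so, because twisting $\sigma$ by a quadratic character preserves $\phi_\sigma$ and may change the spin factor. We prove the following.

\begin{thmB}
Let $\sigma$ be an irreducible generic supercuspidal representation of $PGSp(6,K)$. Then $\phi_\sigma$ has a continuous lift $\widetilde\phi : W_K \to Spin(7,\CC)$ such that
\[ L(s,\sigma \otimes \omega,\spin) = L(s,(\spin \circ \widetilde\phi) \otimes \omega) \]
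for every character $\omega$ of $K^\times$ with $\omega^2=1$. In particular, the left-hand side has a pole at $s=0$ if and only if $\omega$ occurs in $\spin \circ \widetilde\phi$.
\end{thmB}

Since $G_2$ is the stabilizer of a non-isotropic spinor, Theorem A follows from Theorem B by a page of local arguments (\S\S\ref{sec_surj}--\ref{sec_inj}). We never need the lift $\widetilde\phi$ to be canonical.

To prove Theorem B we globalize $\sigma$ by a Poincar\'e series. The global representation transfers to $GL(7)$ and, by triality, to $GL(8)$. This gives Galois representations $a$ and $b$ with
\[ 2(\tr b)^2 = \det(1+a). \]
One auxiliary supercuspidal component forces $a$ to be irreducible. The identity then implies that the pair $(a,b)$ factors through $Spin(7)$ (Lemma \ref{lem_spin}), and we obtain $\widetilde\phi$ by restriction to $W_K$. The $L$-factors are matched by comparing two functional equations.

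There are two earlier proofs of Theorem A. That of \cite{HKT} consists of three global arguments. The existence of $\CL_g$ rests on the global exceptional theta correspondence and Chenevier's theorem on subgroups of $SO(7)$ \cite{Ch}. Surjectivity rests on deformation theory, potential automorphy and automorphic descent to $G_2$. Injectivity uses these last tools again, together with Xu's work on similitude groups \cite{Xu16,Xu18}.

The second proof, which is the closest to ours, is due to Gan and Savin \cite{GS23b}. They obtain Theorem A while parameterizing all irreducible representations of $G_2(K)$. The idea of combining triality and Galois representations with the criterion of \cite{SWe} is theirs, and the transfer to $GL(8)$ is due to Chenevier and Gan \cite{CG}, following \cite{CL}. The proof in \cite{GS23b} still uses a global exceptional theta correspondence, Chenevier's theorem and Xu's work. It also uses Arthur's classification \cite{A}, globalizations with a Steinberg component, and the $GSpin$-valued Galois representations of Kret and Shin \cite{KS}. We dispense with these six ingredients. Lemmas \ref{lem_aux} and \ref{lem_spin} replace \cite{KS} and the Steinberg component. Lemma \ref{lem_selftwist} replaces Xu's results, and the theory of generic representations of $Sp(6)$ replaces \cite{A}. Theorem B itself shows that the parameters land in $G_2$, so no automorphic form on $G_2$ appears. (A different, explicit approach, for $p \neq 2,3$, is taken in \cite{AX}.)

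The deep results that we do import are stated as Theorems \ref{thm_theta}, \ref{thm_Sp6}, \ref{thm_CKPS}, \ref{thm_Galois} and \ref{thm_classical_theta}. We also use the basic properties of Shahidi's local factors.

\subsection*{Notation}

All reductive groups over local and global fields are split. We write $\Gamma_F$ for the absolute Galois group of a number field $F$, and $\rec$ for the local Langlands correspondence for $GL(n)$. Characters of $K^\times$ are identified with characters of $W_K$. A character $\omega$ is \emph{quadratic} if $\omega^2=1$; it may be trivial. If $\sigma$ is a representation of $PGSp(6,K)$, then $\sigma \otimes \omega$ is its twist by $\omega \circ \lambda$, where $\lambda$ is the similitude character.

The set $\CA^0_g(PGSp(6),K)$ is defined as for $G_2$, and so is $\CG^0(H,K)$ for any complex semisimple group $H$. We call the members of $\CG^0(H,K)$ \emph{$H$-irreducible}. They have finite image: inertia has finite image, so a power of Frobenius centralizes the whole image, and the centralizer of an $H$-irreducible subgroup is finite.

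A parameter is $SO(7)$-irreducible when it stabilizes no non-zero isotropic subspace. Since $O(7) = SO(7) \times \{\pm 1\}$, two semisimple parameters in $SO(7,\CC)$ are conjugate as soon as they are isomorphic as representations. Thus $\CG^0(SO(7),K)$ is the set of classes of $7$-dimensional representations of determinant $1$ which are sums of pairwise non-isomorphic irreducible orthogonal representations.

Finally, $\std : Spin(7) \to SO(7)$ is the covering map and $\spin : Spin(7) \to GL(8)$ is the spin representation. The latter is faithful and orthogonal, and identifies $\ker(\std)$ with $\{\pm 1\}$.

\section{Local lifts and local parameters}\label{sec_local}

\subsection{The exceptional theta lift}

For an irreducible representation $\pi$ of $G_2(K)$, let $\pi \otimes \Theta(\pi)$ be the maximal $\pi$-isotypic quotient of the minimal representation of the adjoint group $E_7(K)$. Thus $\Theta(\pi)$ is a representation of $PGSp(6,K)$.

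A supercuspidal representation $\tau$ of $PGL(3,K)$ can be inflated to the Siegel parabolic subgroup of $PGSp(6,K)$. Let $I(\tau)$ be the unique generic constituent of its normalized induction. Then $I(\tau) \cong I(\tau^\vee)$, because the inducing data are conjugate.

We write $\gamma(s,\sigma,\spin,\psi)$ for the factor of degree $8$ that Shahidi \cite{Sh} attaches to the Levi subgroup $GSp(6)$ of $F_4$. If $\sigma \in \CA^0_g(PGSp(6),K)$ and $q$ is the residue cardinality, then $L(s,\sigma,\spin)^{-1}$ is by definition the polynomial in $q^{-s}$ with constant term $1$ that has the same zeros as this $\gamma$-factor.

\begin{thm}[Savin--Weissman, Gan--Savin]\label{thm_theta}
For $\pi \in \CA^0_g(G_2,K)$, the representation $\Theta(\pi)$ has a unique irreducible generic subquotient $\theta(\pi)$. The map $\theta$ is injective, and its image consists of
\begin{itemize}
\item[(a)] the $\sigma \in \CA^0_g(PGSp(6),K)$ such that $L(s,\sigma,\spin)$ has a pole at $s=0$;
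\item[(b)] the representations $I(\tau)$, for $\tau$ a supercuspidal representation of $PGL(3,K)$.
\end{itemize}
\end{thm}
\begin{proof}
For $p \neq 2$ this is the main theorem of \cite{SWe}, with the description of the non-supercuspidal lifts given in \cite[\S 3]{SWe}. For $p=2$ that paper leaves one point open: a self-dual $\tau$ corresponds to some $\pi \in \CA^0_g(G_2,K)$ under the theta correspondence in $E_6$, but $\theta(\pi)$ is not determined. Gan and Savin \cite{GS23a} prove that $\Theta(\pi) \cong I(\tau)$ in this case too; see statement (b$_2$) of their introduction.
\end{proof}

We say that $\pi$ has \emph{type} (a) or (b) accordingly.

\subsection{Transfer to $GL(7)$}

Fix a Whittaker datum for $Sp(6,K)$. To an irreducible generic representation $\xi$ of $Sp(6,K)$, \cite[\S 7]{CKPS} attaches a representation of $GL(7,K)$ with the same $L$- and $\epsilon$-factors of pairs. Let $\phi_\xi$ be its image under $\rec$.

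\begin{thm}\label{thm_Sp6}
\begin{enumerate}
\item The map $\xi \mapsto \phi_\xi$ is a bijection from the set of generic supercuspidal representations of $Sp(6,K)$ onto $\CG^0(SO(7),K)$.
\item If $\xi$ is generic supercuspidal and $\phi_\xi$ lifts to $Spin(7,\CC)$, then $\xi$ has trivial central character.
\item If $\xi$ is the generic constituent of the representation induced from a unitary supercuspidal representation $\tau$ of $GL(3,K)$, then $\phi_\xi = \rec(\tau) \oplus 1 \oplus \rec(\tau)^\vee$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (iii) is in \cite[\S 7]{CKPS}. So is the fact that the map in (i) takes values in $\CG^0(SO(7),K)$, once poles of symmetric square $L$-factors are translated into orthogonality by \cite{He}. Surjectivity is the local descent theorem of Jiang and Soudry \cite{JS}; see also \cite{Liu}.\footnote{The account in \cite{JS} is condensed. The statement can alternatively be obtained from \cite{A}.} By \cite{La}, $-1$ acts on $\xi$ by $\epsilon(\frac12,\phi_\xi,\psi)$, and by \cite{De} this sign is $1$ when $\phi_\xi$ lifts to $Spin(7,\CC)$. This gives (ii), and shows that $\phi_\xi$ determines the central character of $\xi$. Injectivity is then the local converse theorem \cite{Zh}.
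\end{proof}

The group $Sp(6,K)/\{\pm1\}$ is open and normal in $PGSp(6,K)$, and $\lambda$ identifies the quotient with the finite abelian group $K^\times/K^{\times 2}$. An irreducible generic representation $\sigma$ of $PGSp(6,K)$ therefore restricts to a finite direct sum of irreducible representations. Exactly one summand $\sigma^\flat$ is generic for our datum, and we put $\phi_\sigma = \phi_{\sigma^\flat}$. The choice of datum does not matter, since all are conjugate under $PGSp(6,K)$. This is the definition used in \cite{HKT}. By Theorem \ref{thm_Sp6}(iii),
\begin{equation}\label{eq_typeb}
\phi_{I(\tau)} = \rec(\tau) \oplus 1 \oplus \rec(\tau)^\vee .
\end{equation}

\begin{lemma}\label{lem_extension}
\begin{enumerate}
\item If $\phi \in \CG^0(SO(7),K)$ lifts to $Spin(7,\CC)$, then $\phi = \phi_\sigma$ for some $\sigma \in \CA^0_g(PGSp(6),K)$.
\item If $\sigma, \sigma' \in \CA^0_g(PGSp(6),K)$ and $\phi_\sigma = \phi_{\sigma'}$, then $\sigma' \cong \sigma \otimes \omega$ for some quadratic character $\omega$.
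\end{enumerate}
\end{lemma}
\begin{proof}
In (i), Theorem \ref{thm_Sp6} gives a generic supercuspidal representation $\xi$ of $Sp(6,K)/\{\pm1\}$ with $\phi_\xi = \phi$. Take for $\sigma$ any irreducible summand of its induction to $PGSp(6,K)$. In (ii) we have $\sigma^\flat \cong (\sigma')^\flat$, so $\Hom_{Sp(6,K)}(\sigma,\sigma')$ is a non-zero representation of $K^\times/K^{\times2}$. An eigenvector is an isomorphism $\sigma \otimes \omega \to \sigma'$.
\end{proof}

\subsection{Parameters for $G_2$}\label{ss_G2}

We use the following facts about complex groups.
\begin{itemize}
\item The stabilizers in $Spin(7)$ of the non-isotropic vectors of $\spin$ form one conjugacy class of subgroups isomorphic to $G_2$. We fix one. Then $\std|_{G_2} = r_7$ and $\spin|_{G_2} = 1 \oplus r_7$.
\item The stabilizers in $G_2$ of the non-isotropic vectors of $r_7$ form one conjugacy class of subgroups isomorphic to $SL(3)$. We fix one. Then $r_7|_{SL(3)} = V \oplus 1 \oplus V^\vee$, where $V$ is the standard representation and is isotropic. The Weyl group of $G_2$ acts on the diagonal torus of $SL(3)$ as $S_3 \times \{\pm1\}$.
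\item Realize $r_7$ on the octonions of trace zero. The maximal parabolic subgroups of $G_2$ are the stabilizers of isotropic lines and of those isotropic planes on which the product vanishes.
\item Two homomorphisms to $G_2$ with finite image are conjugate if their compositions with $r_7$ are isomorphic \cite{Gri}.
\end{itemize}

The next lemma is in \cite[\S 1.2]{SWe}; we include the proof.

\begin{lemma}\label{lem_dichotomy}
A parameter $\rho : W_K \to G_2(\CC)$ with finite image is $G_2$-irreducible if and only if either $r_7 \circ \rho$ is $SO(7)$-irreducible, or $\rho$ is conjugate to an irreducible representation $W_K \to SL(3,\CC)$. The two cases exclude each other.
\end{lemma}
\begin{proof}
In neither case is there a stable isotropic line or plane, so $\rho$ is $G_2$-irreducible. The cases are exclusive because $V$ is isotropic.

Conversely, let $\rho$ be $G_2$-irreducible. It stabilizes no isotropic line. If it stabilized an isotropic plane $\langle x,y \rangle$, then $xy$ would be non-zero and would span a stable isotropic line. So if $r_7 \circ \rho$ is not $SO(7)$-irreducible, it stabilizes an isotropic space $X$ of dimension $3$. Write $X^\perp = X \oplus \CC e$ with $\CC e$ stable. Then $e$ is non-isotropic and $r_7 \circ \rho \cong X \oplus \CC e \oplus X^\vee$. Taking determinants shows that $e$ is fixed. Hence $\rho$ is conjugate into $SL(3,\CC)$. It acts irreducibly on $V$, since there is no stable isotropic line or plane.
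\end{proof}

\section{Globalization of supercuspidal representations of $PGSp(6)$}\label{sec_global}

Fix a prime $\ell \neq p$ and an isomorphism $\Qlb \cong \CC$, which we suppress from the notation. In this section and the next, $F$ is a totally real number field and $\psi$ is a non-trivial character of $\ad_F/F$, used to define Whittaker coefficients. We regard infinitesimal characters as semisimple classes in the Lie algebra of the dual group. For $PGSp(6)$, the class $(x,y,z)$ has eigenvalues $0,\pm x,\pm y,\pm z$ in $\std$ and $\frac12(\pm x \pm y \pm z)$ in $\spin$.

\begin{thm}[{\cite[Theorems 1.1, 7.2, Proposition 7.2]{CKPS}}]\label{thm_CKPS}
Let $(G,n)$ be $(Sp(6),7)$ or $(SO(8),8)$, and let $\Xi$ be a globally generic cuspidal representation of $G(\ad_F)$. There is an automorphic representation $\Pi$ of $GL(n,\ad_F)$, an isobaric sum of self-dual cuspidal representations, which is the functorial transfer of $\Xi$ at the infinite places and wherever $\Xi$ is unramified. If $G = Sp(6)$, then $\rec(\Pi_u) = \phi_{\Xi_u}$ at every finite place $u$.
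\end{thm}

Call $\Pi$ \emph{regular} if its infinitesimal character at each real place consists of $n$ distinct integers.

\begin{thm}\label{thm_Galois}
Let $\Pi = \boxplus_i \Pi_i$ be regular, where each $\Pi_i$ is a self-dual cuspidal representation of $GL(n_i,\ad_F)$. There is a continuous semisimple $\ell$-adic representation $r(\Pi) = \oplus_i r(\Pi_i)$ of $\Gamma_F$ such that
\[ \operatorname{WD}(r(\Pi)|_{W_{F_u}})^{F\text{-}ss} \cong \rec(\Pi_u) \]
for all finite $u \nmid \ell$. Each $r(\Pi_i)$ has distinct Hodge--Tate weights.
\end{thm}
\begin{proof}
Apply \cite[Theorem 2.1.1]{BGGT} to the regular algebraic, essentially self-dual representations $\Pi_i \otimes |\det|^{(n_i-1)/2}$.
\end{proof}

If $\rec(\Pi_u)$ is multiplicity free with zero monodromy, then $r(\Pi)|_{W_{F_u}}$ is itself isomorphic to $\rec(\Pi_u)$. Indeed, the unipotent part of Frobenius lies in the commutant of $\rec(\Pi_u)$, which is a product of copies of $\CC$.

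The next lemma is due to Khare, Larsen and Savin \cite[Theorem 4.5]{KLS}. As they work over $\QQ$, we recall the argument.

\begin{lemma}\label{lem_Poincare}
Let $G = PGSp(6)$. Let $D \subsetneq S$ be finite sets of places of $F$ such that $D$ contains the real places and $\psi$ is unramified outside $S$. For $u \in D$ let $\sigma_u$ be an irreducible generic representation of $G(F_u)$, which is supercuspidal if $u$ is finite and an integrable discrete series if $u$ is real. Then there is a globally generic cuspidal representation $\Sigma$ of $G(\ad_F)$, unramified outside $S$, with $\Sigma_u \cong \sigma_u$ for $u \in D$.
\end{lemma}
\begin{proof}
Let $U \subset G$ be the standard maximal unipotent subgroup and $\chi$ the generic character of $U(\ad_F)$ defined by $\psi$. For $u \in D$ there is a matrix coefficient $f_u$ of $\sigma_u$, finite under a maximal compact subgroup, with $\int_{U(F_u)} f_u \overline\chi_u \neq 0$; this local fact is in \cite[\S 4]{KLS}. For $u \notin S$ let $f_u$ be the characteristic function of $G(\cO_u)$. For $u \in S \setminus D$ choose a compact open subgroup $U_u \subset U(F_u)$ on which $\chi_u$ is trivial, and compact open subgroups $C_{u,n} \subset G(F_u)$ decreasing to $\{1\}$. Let $f_{u,n}$ be the characteristic function of $C_{u,n}U_u$.

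Let $f_n$ be the product of these local functions. By integrability, the Poincar\'e series $P_n(g) = \sum_{\delta \in G(F)} f_n(\delta g)$ converges absolutely and locally uniformly to a cusp form. Every irreducible summand of the representation it generates has the required local components. It remains to find a generic one.

As $n \to \infty$, the function $f_{u,n}$ decreases to the characteristic function $f_u$ of $U_u$. Since $S \neq D$, we have $f_n(\delta x) \to 0$ for $x \in U(\ad_F)$ and $\delta \notin U(F)$. Dominated convergence gives
\[ \lim_{n \to \infty} \int_{U(F) \backslash U(\ad_F)} P_n(x) \overline\chi(x)\, dx = \prod_u \int_{U(F_u)} f_u \overline\chi_u \neq 0. \qedhere \]
\end{proof}

Our auxiliary component comes from the familiar tame parameter attached to a Coxeter element.

\begin{lemma}\label{lem_aux}
Let $E$ be a non-archimedean local field of characteristic $0$ with residue cardinality $q \geq 3$, and let $\eta$ be its unramified character of order $2$. There is $\sigma_E \in \CA^0_g(PGSp(6),E)$ such that $\phi_{\sigma_E}$ is the sum of $\eta$ and an irreducible representation of dimension $6$.
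\end{lemma}
\begin{proof}
Let $\zeta \in \CC^\times$ have order $q^2-q+1$, so that $\zeta^{q^3} = \zeta^{-1}$. Put
\[ t = \diag(\zeta,\zeta^{q^2},\zeta^{q^4}) \in SL(3,\CC) \subset G_2(\CC). \]
The entries of $t^q$ are a cyclic permutation of those of $t^{-1}$. Hence $t^q = ntn^{-1}$ for some $n \in G_2(\CC) \setminus SL(3,\CC)$ normalizing the diagonal torus. Sending a generator of tame inertia to $t$ and an arithmetic Frobenius to $n$ defines a parameter $\rho : W_E \to G_2(\CC)$.

The eigenvalues of $r_7(t)$ are $1$ and the $\zeta^{q^i}$ for $i \in \ZZ/6\ZZ$, that is, $1, \zeta^{\pm1}, \zeta^{\pm(q-1)}, \zeta^{\pm q}$. They are distinct because $q \geq 3$. The element $n$ permutes the last six eigenlines cyclically, so their sum is irreducible. It acts on the first line by $\pm1$, and the sign is $-1$ because $n \notin SL(3,\CC)$. So $r_7 \circ \rho$ has the required shape, and in particular is $SO(7)$-irreducible. It lifts to $Spin(7,\CC) \supset G_2(\CC)$, and Lemma \ref{lem_extension}(i) applies.
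\end{proof}

We place this component at a prime that splits in a suitable finite extension. The device is that of the good dihedral primes of Khare and Wintenberger \cite{KW}, as adapted in \cite{KLS}.

\begin{prop}\label{prop_global}
Let $\sigma \in \CA^0_g(PGSp(6),K)$. There exist a totally real field $F$, an integer $m \geq 1$, and a globally generic cuspidal representation $\Sigma$ of $PGSp(6,\ad_F)$ with the following properties.
\begin{enumerate}
\item $F$ has exactly one place $v$ above $p$, and $F_v \cong K$, $\Sigma_v \cong \sigma$.
\item $\Sigma$ has infinitesimal character $(8m,4m,2m)$ at every real place.
\item There is a regular self-dual cuspidal representation $\Pi_7$ of $GL(7,\ad_F)$ whose Satake parameters are, almost everywhere, the images of those of $\Sigma$ under $\std$.
\item The representation $a = r(\Pi_7)$ is irreducible, its image is an infinite subgroup of $SO(7)$, and $a|_{W_K} \cong \phi_\sigma$.
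\end{enumerate}
\end{prop}
\begin{proof}
By weak approximation and Krasner's lemma there is a totally real field $F$ with $F \otimes \QQ_p \cong K$. Let $S_0$ consist of the real places, the places dividing $2p\ell$, and those where $\psi$ is ramified. Only finitely many quadratic extensions of $F$ are unramified outside $S_0$. Choose a place $w \notin S_0$ that splits in all of them.

The weight $(8m,4m,2m)-(3,2,1)$ is dominant and has even sum, so it is the highest weight of a representation of $PGSp(6)$. Hence $PGSp(6,\RR)$ has a generic discrete series $\sigma_\infty$ with infinitesimal character $(8m,4m,2m)$ \cite{Ko,Vo}. For large $m$ it is integrable \cite{HS}. Apply Lemma \ref{lem_Poincare} with $S = S_0 \cup \{w\}$, prescribing $\sigma$ at $v$, the representation $\sigma_{F_w}$ of Lemma \ref{lem_aux} at $w$, and $\sigma_\infty$ at the real places. The places above $\ell$ lie in $S \setminus D$. We obtain $\Sigma$ satisfying (i) and (ii).

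Pull the forms in $\Sigma$ back to $Sp(6,\ad_F)$ and let $\Xi$ be a globally generic irreducible summand of the resulting space of cusp forms. Then $\Xi_u = \Sigma_u^\flat$ for finite $u$. This is unramified for $u \notin S$, because the spherical Whittaker function does not vanish at $1$. Let $\Pi_7$ be the transfer of $\Xi$. Its infinitesimal character is $\{0,\pm2m,\pm4m,\pm8m\}$, so $a = r(\Pi_7)$ is defined. It is unramified outside $S$, and by Chebotarev's theorem it is self-dual of determinant $1$. By the remark after Theorem \ref{thm_Galois}, its restrictions to $W_K$ and $W_{F_w}$ are $\phi_\sigma$ and $\phi_{\sigma_{F_w}}$.

Suppose that $a$ is reducible. Its restriction to $W_{F_w}$ shows that it is the sum of an irreducible representation of dimension $6$ and a character $\mu$ with $\mu|_{W_{F_w}} = \eta$. As $a$ is self-dual, $\mu$ is quadratic. It is unramified at $w$, hence outside $S_0$, and it is non-trivial at $w$. This contradicts the choice of $w$.

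So $a$ is irreducible, and therefore $\Pi_7$ is cuspidal. Being self-dual of odd dimension and determinant $1$, the representation $a$ can be conjugated into $SO(7)$. Its image is infinite because its Hodge--Tate weights are distinct.
\end{proof}

\section{Triality and the spin $L$-factor}\label{sec_spin}

We need the following standard properties of the classical theta correspondence.

\begin{thm}\label{thm_classical_theta}
Let $\Sigma$ be a globally generic cuspidal representation of $PGSp(6,\ad_F)$ whose partial standard $L$-function is holomorphic at $s=1$. There is a globally generic cuspidal representation $\Sigma'$ of $PGSO(8,\ad_F)$ whose Satake parameters at almost all places, and whose infinitesimal characters, are the images of those of $\Sigma$ under the natural inclusion $Spin(7) \subset Spin(8)$.
\end{thm}
\begin{proof}
Consider the similitude theta lift of $\Sigma$ to $GSO(8)$, which has trivial central character. By \cite{GRS} it is globally generic, and the hypothesis excludes a non-zero lift to a smaller group in the split tower, so it is cuspidal. Let $\Sigma'$ be a generic summand. For the Satake parameters see \cite{Ra} and, for similitude groups, \cite[\S 3]{CG}. For the infinitesimal characters see \cite{Pr}.
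\end{proof}

\begin{corollary}[Chenevier--Gan]\label{cor_GL8}
Let $\Sigma$ be as in Proposition \ref{prop_global}. There is a regular representation $\Pi_8$ of $GL(8,\ad_F)$, an isobaric sum of self-dual cuspidal representations, whose Satake parameters are, almost everywhere, the images of those of $\Sigma$ under $\spin$.
\end{corollary}
\begin{proof}
Since $\Pi_7$ is cuspidal, its partial $L$-function is entire and Theorem \ref{thm_classical_theta} applies. Let $f$ be the natural isogeny $SO(8) \to PGSO(8)$ followed by a pinned automorphism of order $3$. Its dual $Spin(8) \to SO(8)$ is a half-spin representation, which restricts to $\spin$ on $Spin(7)$. Pulling back the forms in $\Sigma'$ along $f$ gives a space of cusp forms on $SO(8,\ad_F)$ with a globally generic irreducible summand. Let $\Pi_8$ be the transfer of this summand given by Theorem \ref{thm_CKPS}. Pullback along an isogeny acts on Satake parameters and infinitesimal characters through the dual isogeny. So $\Pi_8$ has the stated Satake parameters, and its infinitesimal character is $\{\pm m,\pm3m,\pm5m,\pm7m\}$.
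\end{proof}

If $x \in Spin(7,\CC)$ and $\std(x)$ has eigenvalues $1,t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}$, then $(\tr \spin(x))^2 = \prod_i (2+t_i+t_i^{-1})$. In other words,
\begin{equation}\label{eq_trace}
2\,(\tr \spin(x))^2 = \det(1+\std(x)).
\end{equation}
The next lemma is a converse. Kret and Shin \cite{KS} also single out a lift of an orthogonal Galois representation by comparing it with a second representation, which they construct in the cohomology of a Shimura variety. Here $r(\Pi_8)$ will serve.

\begin{lemma}\label{lem_spin}
Let $\Gamma$ be a group, $a : \Gamma \to SO(7,\CC)$ a homomorphism with infinite image acting irreducibly on $\CC^7$, and $b : \Gamma \to GL(8,\CC)$ a semisimple representation. Suppose that $2(\tr b(g))^2 = \det(1+a(g))$ for all $g \in \Gamma$. Then there is a homomorphism $\widetilde a : \Gamma \to Spin(7,\CC)$ with $\std \circ \widetilde a = a$ and $\spin \circ \widetilde a \cong b$.
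\end{lemma}
\begin{proof}
Let $M \subset SO(7) \times GL(8)$ be the Zariski closure of the image of $(a,b)$, and keep the names $a$ and $b$ for its two projections. The group $M$ is reductive, and the trace identity holds on all of $M$. Let $\Delta$ be the image of the embedding $(\std,\spin)$ of $Spin(7)$. We must show that $M \subset \Delta$ after conjugating $b$.

First, $A = a(M)$ is connected and semisimple. By Clifford's theorem, and because $7$ is prime, $A^\circ$ acts on $\CC^7$ either irreducibly or through seven $A$-conjugate characters. In the second case one of the characters is self-dual, as $7$ is odd, and hence trivial, as $A^\circ$ is connected. Then all are trivial and $A$ is finite, contrary to hypothesis. So $A^\circ$ is a connected irreducible subgroup of $SO(7)$, and is therefore $PGL(2)$, $G_2$ or $SO(7)$. These groups have no outer automorphisms, and their centralizers in $SO(7)$ are trivial by Schur's lemma. Thus $A = A^\circ$.

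Next let $N$ be the kernel of $a : M \to A$. It is reductive, and the character of $b \otimes b$ is constant on $N$, equal to $2^7/2 = 64$. So $b \otimes b$ is trivial on $N$, and $N \subset \{(1,\pm1)\} \subset \Delta$. In particular $M^\circ$ is semisimple. Since $M = M^\circ N$, it suffices to conjugate $M^\circ$ into $\Delta$.

Let $j : \widetilde M \to M^\circ$ be the simply connected cover, and lift $a \circ j$ to $h : \widetilde M \to Spin(7)$. By \eqref{eq_trace}, the characters of $\spin \circ h$ and $b \circ j$ have the same square. They are regular functions on an irreducible variety and both equal $8$ at the identity, so they coincide. After conjugating $b$ we thus have $b \circ j = \spin \circ h$, which says that $M^\circ \subset \Delta$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $F$, $v$, $\Sigma$ and $a$ from Proposition \ref{prop_global}, and put $b = r(\Pi_8)$. By \eqref{eq_trace} the trace identity of Lemma \ref{lem_spin} holds at almost all Frobenius elements. By Chebotarev's theorem it holds on $\Gamma_F$. Let $\widetilde a$ be given by the lemma and set $\widetilde\phi = \widetilde a|_{W_K}$. This lifts $\phi_\sigma$, so it has finite image. It is continuous because its kernel is that of $b|_{W_K}$. By Theorem \ref{thm_Galois},
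\begin{equation}\label{eq_Pi8}
\rec(\Pi_{8,v}) \cong \spin \circ \widetilde\phi .
\end{equation}

Let $\omega$ be a quadratic character of $K^\times$. Since $F^\times \to K^\times/K^{\times2}$ is onto, there is a quadratic Hecke character $\Omega$ with $\Omega_v = \omega$. For a large finite set $T$ of places, containing $v$ and the real places, we have
\[ L^T(s,\Sigma \otimes \Omega,\spin) = L^T(s,\Pi_8 \otimes \Omega). \]
Each side satisfies a functional equation $L^T(s) = \prod_{u \in T} \gamma_u(s) \cdot L^T(1-s)$. On the left this is \cite[Theorem 3.5]{Sh}, and on the right it is that of Godement and Jacquet. Hence
\[ \prod_{u \in T} R_u(s) = 1, \qquad \text{where } R_u(s) = \frac{\gamma(s,\Sigma_u \otimes \Omega_u,\spin,\psi_u)}{\gamma(s,\Pi_{8,u} \otimes \Omega_u,\psi_u)} . \]
By \cite[Theorem 3.5]{Sh} again, $R_u$ is a non-zero rational function of $q_u^{-s}$ if $u$ is finite, and a quotient of Artin $\gamma$-factors if $u$ is real.

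We isolate $v$ by a standard periodicity argument, a form of which is also used in \cite{HKT}. Fix $s_0 \in \CC$ and put $s_k = s_0 + 2\pi i k/\log p$ for $k \in \ZZ$. If $u$ is real, the zeros and poles of $R_u$ have bounded imaginary part. If $u \neq v$ is finite, then $q_u$ is prime to $p$, so the numbers $q_u^{-s_k}$ are pairwise distinct. In both cases $R_u$ is finite and non-zero at all but finitely many $s_k$. The same is then true of $R_v$. But $R_v$ has period $2\pi i/\log p$, so it is finite and non-zero at $s_0$.

Thus $R_v$ has no zeros or poles. Put $\beta = (\spin \circ \widetilde\phi) \otimes \omega$. By \eqref{eq_Pi8}, $\gamma(s,\sigma \otimes \omega,\spin,\psi_v)$ has the same zeros, with multiplicity, as $L(1-s,\beta)/L(s,\beta)$. Since $\beta$ has finite image, the poles of $L(s,\beta)$ lie on $\operatorname{Re}(s)=0$ and there is no cancellation in this quotient. Therefore $L(s,\sigma \otimes \omega,\spin) = L(s,\beta)$. This has a pole at $s=0$ exactly when $\beta$ contains the trivial representation.
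\end{proof}

\section{Construction of $\CL_g$ and surjectivity}\label{sec_surj}

\begin{prop}\label{prop_existence}
Let $\pi \in \CA^0_g(G_2,K)$. There is a unique $\CL_g(\pi) \in \CG^0(G_2,K)$ with $r_7 \circ \CL_g(\pi) \cong \phi_{\theta(\pi)}$. If $\pi$ has type \textup{(a)} and $\widetilde\phi$ is attached to $\theta(\pi)$ by Theorem B, then
\begin{equation}\label{eq_spin_decomposition}
\spin \circ \widetilde\phi \cong 1 \oplus \phi_{\theta(\pi)} .
\end{equation}
\end{prop}
\begin{proof}
Uniqueness is the last fact recalled in \S\ref{ss_G2}. If $\theta(\pi) = I(\tau)$, take $\CL_g(\pi)$ to be $\rec(\tau) : W_K \to SL(3,\CC) \subset G_2(\CC)$, and apply \eqref{eq_typeb} and Lemma \ref{lem_dichotomy}.

Suppose that $\pi$ has type (a). By Theorems \ref{thm_theta} and B, $\spin \circ \widetilde\phi$ has non-zero fixed vectors. As the image is finite, the fixed space is non-degenerate, so it contains a non-isotropic vector. Hence $\widetilde\phi$ is conjugate to a parameter $\rho$ with values in $G_2(\CC)$. This gives \eqref{eq_spin_decomposition} and $r_7 \circ \rho \cong \phi_{\theta(\pi)}$. The latter is $SO(7)$-irreducible by Theorem \ref{thm_Sp6}(i), so $\rho$ is $G_2$-irreducible by Lemma \ref{lem_dichotomy}.
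\end{proof}

\begin{prop}\label{prop_surj}
The map $\CL_g$ is surjective.
\end{prop}
\begin{proof}
Let $\rho \in \CG^0(G_2,K)$, and consider the two cases of Lemma \ref{lem_dichotomy}. If $\rho$ is conjugate to an irreducible representation $W_K \to SL(3,\CC)$, that representation is $\rec(\tau)$ for a supercuspidal representation $\tau$ of $PGL(3,K)$. By Theorem \ref{thm_theta}, $I(\tau) = \theta(\pi)$ for some $\pi$, and then $\CL_g(\pi) = \rho$.

Otherwise $r_7 \circ \rho$ is $SO(7)$-irreducible. It lifts to $Spin(7,\CC)$, so by Lemma \ref{lem_extension}(i) it equals $\phi_\sigma$ for some $\sigma \in \CA^0_g(PGSp(6),K)$. Let $\widetilde\phi$ be as in Theorem B. After conjugation, $\widetilde\phi$ and $\rho$ lift the same homomorphism to $SO(7,\CC)$. Hence $\widetilde\phi = \omega\rho$ for a character $\omega : W_K \to \ker(\std) = \{\pm1\}$. Then $\spin \circ \widetilde\phi = \omega \otimes (1 \oplus r_7 \circ \rho)$ contains $\omega$, so $L(s,\sigma \otimes \omega,\spin)$ has a pole at $s=0$. By Theorem \ref{thm_theta}, $\sigma \otimes \omega = \theta(\pi)$ for some $\pi$. Since $\phi_{\sigma \otimes \omega} = \phi_\sigma$, we have $\CL_g(\pi) = \rho$.
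\end{proof}

\section{Injectivity}\label{sec_inj}

It remains to control the quadratic twist in Lemma \ref{lem_extension}(ii). We use the link between self-twists and parabolic induction on similitude groups, which is familiar from the work of Tadi\'c \cite{Ta}.

\begin{lemma}\label{lem_selftwist}
Let $\sigma \in \CA^0_g(PGSp(6),K)$ and let $\omega$ be a quadratic character occurring in $\phi_\sigma$. Then $\sigma \otimes \omega \cong \sigma$.
\end{lemma}
\begin{proof}
Consider the maximal Levi subgroup
\[ M = \{ \diag(x,g,\lambda(g)x^{-1}) \} \cong GL(1) \times GSp(6) \]
of $GSp(8)$. The non-trivial element $w_0$ of its relative Weyl group acts by $(x,g) \mapsto (\lambda(g)x^{-1},g)$. So $w_0$ carries the representation $\omega \boxtimes \sigma$ of $M(K)$ to $\omega \boxtimes (\sigma \otimes \omega)$.

Shahidi's local coefficient for $\omega \boxtimes \sigma$ is defined by integrals over unipotent subgroups. It is therefore unchanged when we restrict to $Sp(8,K)$ and replace $\sigma$ by $\sigma^\flat$. Hence the associated $L$-factor is $L(s,\sigma^\flat \times \omega) = L(s,\phi_\sigma \otimes \omega)$, which has a pole at $s=0$ by hypothesis. For a unitary generic supercuspidal representation of a maximal Levi subgroup, such a pole is a pole of the standard intertwining operator, and it occurs only if the representation is fixed by $w_0$ \cite[Corollary 7.6]{Sh}. Thus $\sigma \otimes \omega \cong \sigma$.
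\end{proof}

\begin{prop}\label{prop_inj}
The map $\CL_g$ is injective.
\end{prop}
\begin{proof}
Suppose that $\CL_g(\pi) = \CL_g(\pi')$, and put $\sigma = \theta(\pi)$, $\sigma' = \theta(\pi')$. Then $\phi_\sigma = \phi_{\sigma'}$, and by Theorem \ref{thm_theta} it suffices to show that $\sigma \cong \sigma'$. The common parameter is $SO(7)$-irreducible in type (a) and is not in type (b), so $\pi$ and $\pi'$ have the same type.

In type (b), formula \eqref{eq_typeb} shows that $\phi_{I(\tau)}$ determines the pair $\{\tau,\tau^\vee\}$, and hence $I(\tau)$.

In type (a), Lemma \ref{lem_extension}(ii) gives $\sigma' \cong \sigma \otimes \omega$ with $\omega$ quadratic. Since $\sigma'$ lies in the image of $\theta$, the factor $L(s,\sigma \otimes \omega,\spin)$ has a pole at $s=0$. By Theorem B and \eqref{eq_spin_decomposition}, $\omega$ occurs in $1 \oplus \phi_\sigma$. Either $\omega = 1$ or Lemma \ref{lem_selftwist} applies, and in both cases $\sigma' \cong \sigma$.
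\end{proof}

Propositions \ref{prop_existence}, \ref{prop_surj} and \ref{prop_inj} together prove Theorem A.

\section{Final remarks}

The proof also recovers the supplement, noted in \cite{HKT}, that $\theta(\pi)$ is supercuspidal exactly when $r_7 \circ \CL_g(\pi)$ is $SO(7)$-irreducible. In that case Theorem B and \eqref{eq_spin_decomposition} give
\[ L(s,\theta(\pi) \otimes \omega,\spin) = L(s,\omega)\, L(s,(r_7 \circ \CL_g(\pi)) \otimes \omega) \]
for every quadratic character $\omega$.

Genericity is used throughout, in the transfers of \cite{CKPS} and in the definition of the local factors. The argument therefore says nothing about the non-generic members of $L$-packets, for which we refer to \cite{GS23b}.

\end{document}
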